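# A short proof of the Migliore–Miró-Roig theorem on the resolution of $n+1$ general forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Migliore and Miró-Roig determined the graded Betti numbers of $n+1$ general forms in $n$ variables in six families of cases, and bounded them for forms of equal degree. We give a short, self-contained proof of these results. It needs no induction on resolutions, no structure theory of Gorenstein ideals, and no appeal to the Hirschowitz–Simpson theorem, which is replaced by a one-paragraph interpolation argument. The proof works in every characteristic and makes the hypothesis "sufficiently large" explicit and cubic in $n$.

## 1. Results

Let $k$ be an algebraically closed field and $R=k[x_1,\dots,x_n]$, with $n\ge3$. Let $I=(f_1,\dots,f_{n+1})$ be generated by general forms of degrees $d_1\le\dots\le d_{n+1}=e$. Put
$$s=\sum_{j=1}^n(d_j-1)-e,\qquad \ell=\lfloor s/2\rfloor,\qquad c=\ell+e .$$
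If $s<0$, then $I$ is a complete intersection, so we assume $s\ge0$.

Migliore and Miró-Roig [MM] determined the graded Betti numbers of $R/I$ in the following cases. Their inequality $d_2+\dots+d_n<d_1+d_{n+1}+n$ is equivalent to $d_1>\ell$.

1. $n=3$.
2. $n=4$ and $s$ is even.
3. $n=4$, $s$ is odd and $d_1>\ell$.
4. $n$ is even and the $d_j$ are equal and even (so $s$ is even).
5. $s$ is even and $d_1>\ell$.
6. $n\ge6$ is even, $s$ is odd, $d_1>\ell$ and $s\gg0$.

Their Theorem 5.4 contains case 4 and gives bounds for all other forms of equal degree.

### The theorem

For a graded module $N$, write $T_{i,q}(N)=\operatorname{Tor}^R_i(N,k)_{i+q}$ and $b_{i,q}(N)=\dim T_{i,q}(N)$. Thus $q$ is the row of the Betti table.

Let $\kappa_{i,q}$ count the $i$-subsets $\sigma\subseteq\{1,\dots,n+1\}$ with $\sum_{j\in\sigma}(d_j-1)=q$, and let $\kappa'_{i,q}$ count those contained in $\{1,\dots,n\}$. These are the Betti tables of the Koszul complexes on $f_1,\dots,f_{n+1}$ and on $f_1,\dots,f_n$.

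Put $P(t)=\prod_{j\le n}(1-t^{d_j})$, and let $g(t)$ consist of the terms of degree at most $\ell$ in $P(t)/(1-t)^{n-1}$. Define integers $a_i$ by
$$Q(t):=(1-t)^{n-1}g(t)=\sum_i\sum_{q\le\ell}(-1)^i\kappa'_{i,q}t^{i+q}+\sum_i(-1)^ia_it^{i+\ell}.\tag{1}$$
Both $Q$ and the double sum are congruent to $P$ modulo $t^{\ell+1}$ and have degree less than $\ell+n$. Hence $a_i=0$ unless $1\le i\le n-1$.

**Theorem.** *Write $b_{i,q}=b_{i,q}(R/I)$. Then $b_{i,q}=\kappa_{i,q}$ for $q\le c-2$, and $b_{i,q}=0$ for $q>c$. The two remaining rows are as follows.*

**(a)** *If $s$ is even, then*
$$b_{i,c-1}=\kappa_{i,c-1}+a_{i-1}+a_{n+1-i},\qquad b_{i,c}=0 .$$

**(b)** *If $s$ is odd, there are integers $0\le\varepsilon_i\le a_i$, with $\varepsilon_1=0$, such that*
$$b_{i,c-1}=\kappa_{i,c-1}+a_{i-1}-\varepsilon_{i-1},\qquad b_{i,c}=\kappa'_{i,c}+a_{n+1-i}-\varepsilon_i .$$

**(c)** *For odd $s$, the $\varepsilon_i$ have the following values.*

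- *(i) Let $n=3$. Then $a_2=\min(d_1,\ell+1)$. If $a_2$ is odd and $d_1\ne\ell+2$, then $\varepsilon_2=a_2-1$. Otherwise $\varepsilon_2=a_2$.*
- *(ii) Let $n$ be even and $d_1>\ell$. Assume that $\ell\ge n^3$, or that $n=4$ and $\ell\ge1$. Then $\varepsilon_i=a_{\max(i,\,n+1-i)}$, with one exception: $\varepsilon_2=a_3+1$ if $n=4$, $\ell=1$ and $d_1=d_2=2$.*
- *(iii) Let $\ell=0$ and $d_1\ge2$. Then all $\varepsilon_i$ vanish, except that $\varepsilon_{n-1}=1$ if $d_1=2$.*

Part (a) covers cases 2, 4 and 5, and case 1 for even $s$. Part (c) covers the rest. The only subcase not listed is $n=4$, $\ell=0$, $d_1=1$. It reduces to $n=3$, since adjoining a variable together with a linear generator replaces $b_{i,q}$ by $b_{i,q}+b_{i-1,q}$. Section 7 reads off Theorem 5.4 of [MM] from (a) and (b).

### Previous work and what is new

Part (a) is known. It is due, in a different form, to Migliore, Miró-Roig and Nagel [MMN], who also gave bounds for odd $s$. The simplest known route to it is the theorem of Pardue and Richert [PR], generalized by Diem [Dm], that the Betti table of a semi-regular sequence is Koszul outside its last two rows, and sometimes outside its last row. Dannetun [Da, §2] gives a recent account.

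For odd $s$, that route leaves two rows undetermined. The proofs in [MM] then rest on substantial outside results:

- Case 1 uses the Buchsbaum–Eisenbud structure theorem [BE] and Diesel's classification [Ds].
- Case 3 uses a theorem of Boij [B1], for which [BDDR] gives another proof.
- Case 6 uses the Hirschowitz–Simpson theorem [HS] on the Minimal Resolution Conjecture. The threshold quoted in [MM] is about $6^{(n-1)^3\log(n-1)}$ points. I know of no earlier proof of case 6 that avoids this theorem.

The new features of this paper are these:

- Parts (a) and (b), and hence Theorem 5.4 of [MM], come in closed form from one short calculation. The induction from $n=3$ and the analysis of splittings in mapping cones disappear.
- Cases 1, 3 and 6 come from one inequality (Lemma 2) applied to explicit monomial ideals. The key point is that the two vanishing statements for which [HS] was needed can be checked on two *different* monomial ideals.
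- Case 6 holds for $\ell\ge n^3$, and the whole theorem holds in every characteristic.

Borrowed ideas are credited where they occur. The proofs assume only textbook facts about Koszul complexes, Artinian complete intersections and semicontinuity.

## 2. Maximal rank

Put $J=(f_1,\dots,f_n)$, $B=R/J$ and $f=f_{n+1}$. The socle degree of $B$ is $\omega=s+e$.

In characteristic zero, the next lemma is the theorem of Stanley [St] and Watanabe [W]. We include a proof to cover all characteristics. The induction by simple extensions is as in [HP].

**Lemma 1.** *For general $f_1,\dots,f_n$, the map $x_n^{\omega-2q}:B_q\to B_{\omega-q}$ is bijective for every $q\le\omega/2$.*

*Proof.* The condition is open, so one example suffices. The case of one variable is clear. Let $B'$ be an example in $n-1$ variables, and write $y=x_{n-1}$, $x=x_n$, $d=d_n$. Take $B=B'[x]/(\varphi)$, where $\varphi(x,y)$ is a general binary form of degree $d$.

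As a graded $k[y]$-module, $B'$ is a sum of shifted modules $k[y]/(y^\alpha)$, all centred at the same degree. So $B$ is a sum of shifted modules $N=k[x,y]/(y^\alpha,\varphi)$, all centred at $\omega/2$. It suffices to show that $x^\beta:N_{j-\beta}\to N_j$ is onto whenever $2j=\alpha+\beta+d-2$.

Its cokernel equals that of $\varphi:D_{j-d}\to D_j$, where $D=k[x,y]/(x^\beta,y^\alpha)$. These two spaces have equal dimension, by the symmetry of $D$. In their monomial bases, the exponents of $y$ fill two intervals whose left endpoints differ by some $r\in[0,d]$. Thus $x^{d-r}y^r$ gives a bijection, and so does a general $\varphi$. ∎

Specializing $f$ to $x_n^e$, we obtain the following for general $f_1,\dots,f_{n+1}$.

**(L)** *The map $f:B_q\to B_{q+e}$ is injective for $q\le\ell$ and surjective for $q\ge s-\ell$. If $s$ is odd, then $x_nf$ is also injective on $B_q$ for $q\le\ell$.*

## 3. Proof of (a) and (b)

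Let $V=R_1$. The group $T_{i,q}(N)$ is the homology of the Koszul complex
$$\Lambda^{i+1}V\otimes N_{q-1}\xrightarrow{\partial}\Lambda^iV\otimes N_q\xrightarrow{\partial}\Lambda^{i-1}V\otimes N_{q+1}.$$
Put $G=J:f$, $A=R/G$ and $M=R/I$, so that
$$0\to A(-e)\xrightarrow{\,f\,}B\to M\to0\tag{2}$$
is exact. By (L), $M$ vanishes above degree $\rho=s+e-\ell-1$. Here $\rho=c-1$ for even $s$, and $\rho=c$ for odd $s$.

**Duality.** Fix isomorphisms $\int:B_\omega\to k$ and $\Lambda^nV\cong k$. Define $F(h)=\int fh$ for $h\in R_s$. Then $F$ pairs $A_q$ perfectly with $A_{s-q}$. The pairings $\int\eta\wedge\gamma$ and $F(\eta\wedge\gamma)$ make the Koszul complexes of $B$ and $A$ self-dual. Since $b_{i,q}(B)=\kappa'_{i,q}$, we get
$$\kappa'_{i,q}=\kappa'_{n-i,\omega-q},\qquad b_{i,q}(A)=b_{n-i,s-q}(A).\tag{3}$$

**The Koszul rows.** The projection $B\to A$ is bijective in degrees at most $\ell$. Hence $T_{i,q}(B)\to T_{i,q}(A)$ is bijective for $q<\ell$ and injective for $q=\ell$. The composite $B(-e)\to A(-e)\to B$ is multiplication by $f$, which is zero on Tor. Now (2) gives the exact sequence
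$$T_{i,q-e}(A)\to T_{i,q}(B)\to T_{i,q}(M)\to T_{i-1,q+1-e}(A)\to T_{i-1,q+1}(B).\tag{4}$$
The first map is therefore zero for $q\le c-1$, and the last is zero for $q\le c-2$. So for $q\le c-2$,
$$b_{i,q}=\kappa'_{i,q}+\kappa'_{i-1,q+1-e}=\kappa_{i,q}.$$

**The Hilbert series.** The Hilbert function of $A$ is symmetric and agrees with that of $B$ up to degree $\ell$. So $(1-t)H_A(t)=g(t)-t^{s+1}g(1/t)$, that is,
$$(1-t)^nH_A(t)=Q(t)+(-1)^nt^{s+n}Q(1/t).\tag{5}$$
Substitute (5) and (1) into $(1-t)^nH_M=P-t^e(1-t)^nH_A$. By (3), the $\kappa'$-terms of $Q(1/t)$ cancel the rows $q>\rho$ of $P$. The $\kappa'$-terms of $Q(t)$ turn $\kappa'$ into $\kappa$ in the rows $q<c$. Hence
$$(1-t)^nH_M=\sum_i(-t)^i\Big(\sum_{q<c}\kappa_{i,q}t^q+\sum_{c\le q\le\rho}\kappa'_{i,q}t^q+a_{i-1}t^{c-1}+a_{n+1-i}t^\rho\Big).\tag{6}$$
The left side equals $\sum_{i,q}(-1)^ib_{i,q}t^{i+q}$. If $s$ is even, only the row $\rho=c-1$ is unknown, and (6) gives (a).

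**Odd $s$.** From now on $s=2\ell+1$. Let $\theta_i:T_{i,\ell}(A)\to T_{i,c}(B)$ be induced by (2), and define
$$\delta_i=a_i+\kappa'_{i,\ell}-b_{i,\ell}(A),\qquad \varepsilon_i=\delta_i+\operatorname{rk}\theta_i.\tag{7}$$
Sequence (4) with $q=c-1$ gives
$$b_{i+1,c-1}=\kappa'_{i+1,c-1}+\dim\ker\theta_i=\kappa_{i+1,c-1}+a_i-\varepsilon_i .$$
Then (6) gives the formula for row $c$. Since $\ker\theta_i$ contains $T_{i,\ell}(B)$, we have $\varepsilon_i\le a_i$.

To see that $\delta_i\ge0$, we reduce modulo $x_n$, as in [MN, §8]. Put $\bar R=k[x_1,\dots,x_{n-1}]$, $\bar A=A/x_nA$ and $Z=(0:_Ax_n)$, and write $\bar T$ for Tor over $\bar R$. By (L), $Z$ vanishes in degrees at most $\ell$. As $\dim A_\ell=\dim A_{\ell+1}$, the Hilbert series of $\bar A$ is $g$.

The Koszul complex of $A$ is the cone of multiplication by $x_n$ on its Koszul complex over $\bar R$. This gives the exact sequence
$$\bar T_{i-1,q}(Z)\to T_{i,q}(A)\to\bar T_{i,q}(\bar A)\to\bar T_{i-2,q+1}(Z).$$
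The middle map is bijective for $q<\ell$, so these rows of the Betti table of $\bar A$ are given by $\kappa'$. By (1), its last row is then $\dim\bar T_{i,\ell}(\bar A)=a_i+\kappa'_{i,\ell}$. The middle map is injective for $q=\ell$, so $\delta_i\ge0$ and $\varepsilon_i\ge0$.

Finally, compare (5) with the alternating sum of the Betti numbers of $A$, using (3) for the rows $q>\ell$. The difference is $\sum_i(-1)^i(\delta_i-\delta_{n+1-i})t^{i+\ell}$, so
$$\delta_i=\delta_{n+1-i}.\tag{8}$$
In particular $\delta_1=\delta_n=0$, because $0\le\delta_n\le a_n=0$. Also $\theta_1=0$, because $J$ has no minimal generator of degree $c+1>e$. Thus $\varepsilon_1=0$, and (b) is proved. ∎

## 4. Bounding $A$ by points

By (7), it remains to find $b_{i,\ell}(A)$ and $\operatorname{rk}\theta_i$.

**The order of the general choices.** The ideal $G$ is $F^\perp$, whose forms of degree $q$ are the $h$ with $F(hR_{s-q})=0$. Choosing $f$ modulo $J$ is the same as choosing $F\in B_s^*$. We may therefore make our general choices in this order:

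1. the $f_j$ with $j\le n$ and $d_j\le\ell$, generating an ideal $J_0$;
2. the functional $F\in(R/J_0)_s^*$;
3. the remaining $f_j$ with $j\le n$, inside $G=F^\perp$.

Indeed, on the open set where $F^\perp$ agrees with $J_0$ up to degree $\ell$, its Hilbert function is constant by symmetry. So these choices form an irreducible tower of vector bundles and open subsets. The locus where $f_1,\dots,f_n$ is a regular sequence is open in this tower. It is also open in the space of tuples $(f_1,\dots,f_n,F)$ chosen in the original order, and it is nonempty by (L).

The idea of comparing $A$ with a set of points is due to Boij [B2] and is used in [MM]. We need only the following piece of linear algebra. The bilinear form in its proof is a Koszul flattening in the sense of [LO].

**Lemma 2.** *Let $X\subset\mathbb P^{n-1}$ be a finite set imposing independent conditions on forms of degree $\ell+1$, and let $S=R/I_X$. Suppose that, up to degree $\ell$, the ideal $I_X$ agrees with a complete intersection having the same generator degrees as $J_0$. Then, for $1\le i<n$,*
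$$b_{i,\ell}(A)\le b_{i,\ell}(S)+b_{n-i,\ell+1}(S).$$

*Proof.* Consider the bilinear form
$$\Phi_F(\eta,\gamma)=F(\partial\eta\wedge\gamma),\qquad \eta\in\Lambda^iV\otimes R_\ell,\quad\gamma\in\Lambda^{n+1-i}V\otimes R_\ell .$$
Since $F$ pairs $A_{\ell+1}$ perfectly with $A_\ell$, the rank of $\Phi_F$ is the rank of $\partial$ on $\Lambda^iV\otimes A_\ell$. With $C=R/J_0$, it follows that
$$b_{i,\ell}(A)=\dim\frac{\Lambda^iV\otimes C_\ell}{\partial(\Lambda^{i+1}V\otimes C_{\ell-1})}-\operatorname{rk}\Phi_F.\tag{9}$$
The right side is upper semicontinuous in $(J_0,F)$. To bound it, specialize $J_0$ to the given complete intersection and $F$ to $h\mapsto\sum_{\xi\in X}h(\xi)$, where each point is represented by a vector $\xi$.

Evaluation at $\xi$ turns $\partial$ into the contraction $\iota_\xi$ on $\Lambda V$, which is exact. Since $S_{\ell+1}=k^X$, the cycles in $\Lambda^{j-1}V\otimes S_{\ell+1}$ form the space
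$$U_j=\bigoplus_{\xi\in X}\iota_\xi\Lambda^jV=\bigoplus_{\xi\in X}\Lambda^{j-1}(\xi^\perp).$$
Let $D_j\subseteq U_j$ be the space of boundaries. Each $\xi^\perp$ has dimension $n-1$, so the pairing $(\iota_\xi\eta,\iota_\xi\gamma)\mapsto\iota_\xi\eta\wedge\gamma$, summed over $X$, is perfect on $U_i\times U_{n+1-i}$. The form $\Phi_F$ is induced by its restriction to $D_i\times D_{n+1-i}$. Therefore
$$\operatorname{rk}\Phi_F\ge\dim D_i-\dim(U_{n+1-i}/D_{n+1-i})=\dim D_i-b_{n-i,\ell+1}(S).$$
The first term on the right of (9) is $b_{i,\ell}(S)+\dim D_i$, and the lemma follows. ∎

**Lifting monomial ideals** (Hartshorne [H]; used for Gorenstein algebras in [BDDR]). Put $m=n-1$, so $\bar R=k[x_1,\dots,x_m]$. Let $\mathfrak a\subset\bar R$ be a monomial ideal containing $\bar R_{\ell+2}$. Choose distinct $\lambda_0,\lambda_1,\ldots\in k$ and set
$$X(\mathfrak a)=\{(\lambda_{u_1}:\dots:\lambda_{u_m}:1)\;:\;x^u\notin\mathfrak a\}.$$
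For $x^u\in\mathfrak a$, the form $\prod_j\prod_{r<u_j}(x_j-\lambda_rx_n)$ vanishes on $X(\mathfrak a)$. So $S/x_nS$ is a quotient of $\bar R/\mathfrak a$. Both have dimension $|X(\mathfrak a)|$, so they are equal. Consequently $S$ has the Betti numbers of $\bar R/\mathfrak a$, and $X(\mathfrak a)$ imposes independent conditions in degree $\ell+1$.

## 5. The vanishing for even $n$

The next lemma concerns the *sum complexes* of Linial, Meshulam and Rosenthal [LMR], who treated prime $m$. Here $\partial$ is the augmented simplicial boundary over $k$, and $\Sigma\sigma$ is the sum of the elements of $\sigma$.

**Lemma 3.** *Let $1\le r\le m$ and $w\in\mathbb Z/m$. Call an $r$-subset $\sigma\subseteq\{1,\dots,m\}$ admissible if $\Sigma\sigma+\nu_\sigma\equiv w\pmod m$ for some $\nu_\sigma\in\{0,\dots,r-1\}$. The boundaries of the admissible sets form a basis of the span of the boundaries of all $r$-subsets.*

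*Proof.* Let $z=\sum z_\sigma\sigma$ be a cycle supported on admissible sets. Put
$$\Delta_\sigma=\det(t_h^{\,j-1})_{1\le h\le r,\ j\in\sigma},\qquad Y(t)=\sum_\sigma z_\sigma t^{\nu_\sigma}\Delta_\sigma .$$
In $Y(t_h)$, expand each determinant along row $h$. The minor belonging to $\tau=\sigma\setminus\{j\}$ is multiplied by $t_h^{\nu_\sigma+j-1}$, and $\nu_\sigma+j\equiv w-\Sigma\tau$ depends only on $\tau$. So $\partial z=0$ implies that $t_h^m-1$ divides $Y(t_h)$. The coprime polynomial $\prod_{h'\ne h}(t_h-t_{h'})$ divides it too, since it divides every $\Delta_\sigma$. As $\deg_tY<r$, Lagrange interpolation gives
$$Y(t)=\sum_hY(t_h)\prod_{h'\neq h}\frac{t-t_{h'}}{t_h-t_{h'}}\ \in\ (t_1^m-1,\dots,t_r^m-1).$$
But $Y$ has degree less than $m$ in each $t_h$, so $Y=0$. The $\Delta_\sigma$ are linearly independent, so $z=0$.

Thus, for every $w$, the admissible sets have independent boundaries, and their number is at most $\operatorname{rk}\partial=\binom{m-1}{r-1}$. The average of this number over $w$ is $\frac rm\binom mr=\binom{m-1}{r-1}$. So equality holds for every $w$. ∎

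**Proposition 4.** *Under the hypotheses of (c)(ii), with $n=2p$, we have $b_{i,\ell}(A)=0$ for all $i>p$.*

*Proof.* Here $J_0=0$ and $m=2p-1$. Let $W$ be a set of monomials of degree $\ell+1$ in $\bar R$. Put $\mathfrak a_W=(W)+(\bar R_{\ell+2})$, and consider
$$\partial_r^W:\Lambda^r\bar R_1\otimes\langle W\rangle\longrightarrow\partial(\Lambda^r\bar R_1\otimes\bar R_{\ell+1}).$$
The Koszul complex of $\mathfrak a_W$ shows that, over $\bar R$ and for $r\ge1$,
$$b_{r+1,\ell}(\bar R/\mathfrak a_W)=\dim\ker\partial_r^W,\qquad b_{r,\ell+1}(\bar R/\mathfrak a_W)=\dim\operatorname{coker}\partial_r^W.\tag{10}$$
We will find sets $W_1,W_2$ with $|W_2|\le|W_1|$ such that $\partial_p^{W_1}$ is injective and $\partial_{p-1}^{W_2}$ is surjective.

Let $W(r,v)$ consist of the $x^u$ of degree $\ell+1$ with $\sum_j ju_j\in\{v,\dots,v+r-1\}$ modulo $m$. In a multidegree $\beta$, the space $\Lambda^r\bar R_1\otimes\bar R_{\ell+1}$ has a basis indexed by the $r$-subsets of the support of $\beta$, and $\partial$ is the simplicial boundary. The basis elements with coefficient in $W(r,v)$ are those admissible for $w=\sum_j j\beta_j-v$. By Lemma 3, $\partial_r^{W(r,v)}$ is injective, and it is surjective in every multidegree with full support.

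Put $H=\dim\bar R_{\ell+1}$. The average of $|W(r,v)|$ over $v$ is $rH/m$. Choose $W_1=W(p,v)$ of size at least $pH/m$.

*Suppose $\ell\ge n^3$.* Choose $W(p-1,v')$ of size at most $(p-1)H/m$. Form $W_2$ by adding all monomials that miss some variable. These take care of the multidegrees without full support, so $\partial_{p-1}^{W_2}$ is surjective. A given variable is missing from a fraction $(m-1)/(\ell+m)$ of the monomials, so
$$|W_2|\le\Big(\frac{p-1}m+\frac{m(m-1)}{\ell+m}\Big)H\le\frac pmH\le|W_1| .$$

*Suppose $n=4$ and $\ell\ge1$.* Let $W_2$ consist of $x_1^{\ell+1}$ and the monomials with even exponent of $x_1$ (compare [BDDR]). Every monomial of degree $\ell+2$ is a multiple of one of these, so $\partial_1^{W_2}$ is surjective. Moreover
$$|W_2|=\Big\lceil\frac{(\ell+3)^2}4\Big\rceil\le\Big\lceil\frac{(\ell+2)(\ell+3)}3\Big\rceil=\Big\lceil\frac{2H}3\Big\rceil\le|W_1| .$$

In either case, shrink $W_1$ until $|W_1|=|W_2|$. This preserves injectivity. The sets $X(\mathfrak a_{W_1})$ and $X(\mathfrak a_{W_2})$ now have the same number $N$ of points. Both belong to the open set of $N$-tuples that lie on no hypersurface of degree $\ell$ and impose independent conditions in degree $\ell+1$.

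This open set is irreducible. The Hilbert function is constant on it, so the Betti numbers are upper semicontinuous. By (10), the first set has $b_{p+1,\ell}(S)=0$ and the second has $b_{p-1,\ell+1}(S)=0$. A general $N$-tuple therefore has both properties, and Lemma 2 gives $b_{p+1,\ell}(A)=0$.

Finally, $G$ is zero in degrees at most $\ell$, and the least shift increases strictly along a minimal resolution. So row $\ell$ also vanishes in all later columns. ∎

## 6. Proof of (c)

Under the pairings of Section 3, the inclusion in (2) is the transpose of the projection $B\to A$. Hence $\operatorname{rk}\theta_i=\operatorname{rk}\pi_{n-i}$, where
$$\pi_j:T_{j,\ell+1}(B)\to T_{j,\ell+1}(A)$$
is the natural map. With $\mathfrak m=(x_1,\dots,x_n)$, the map $\pi_1$ is $(J/\mathfrak mJ)_{\ell+2}\to(G/\mathfrak mG)_{\ell+2}$. Its target has dimension $b_{n-1,\ell}(A)$, and the generators of $J$ of degree $\ell+2$ are general in $G_{\ell+2}$. So
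$$\operatorname{rk}\theta_{n-1}=\min\big(b_{n-1,\ell}(A),\ \#\{j\le n:d_j=\ell+2\}\big).\tag{11}$$

**(i)** Let $n=3$. Then $d_1+d_2=s+3+e-d_3\ge2\ell+4$. So $d_2\ge\ell+2$, and some $d_j$ equals $\ell+2$ if and only if $d_1$ does. Also $\kappa'_{2,\ell}=0$, so the top coefficient of (1) gives
$$a_2=\dim B_\ell-\dim B_{\ell-1}=\min(d_1,\ell+1).$$

Put $\mu=\min(d_1,\ell+2)$ and
$$\mathfrak a=(x_1^\mu)+\big(x_1^{2j}x_2^{\ell+1-2j}:0\le2j<\mu\big)\subset k[x_1,x_2].$$
This ideal contains all monomials of degree $\ell+2$ and agrees with $(x_1^{d_1})$ up to degree $\ell$. Its syzygies are generated by those between consecutive generators.

- If $\mu\le\ell+1$, it has no minimal generator of degree $\ell+2$ and at most one syzygy of that degree.
- If $\mu=\ell+2$, it has at most one such generator and no such minimal syzygy.

Lemma 2 applied to $X(\mathfrak a)$ gives $b_{2,\ell}(A)\le1$.

For $n=3$ and $i=2$, we have $\partial\eta\wedge\gamma=\pm\det(x,\eta,\gamma)$ in coordinates. So $\Phi_F$ is alternating and has even rank. The map $\partial$ is injective on $\Lambda^3V\otimes C_{\ell-1}$, since $C$ has no socle. By (9),
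$$b_{2,\ell}(A)\equiv3\dim B_\ell-\dim B_{\ell-1}\equiv a_2\pmod 2 .$$
Thus $b_{2,\ell}(A)$ is $0$ for even $a_2$ and $1$ for odd $a_2$. Now (7) and (11) give (i).

**(ii)** Let $n=2p$. Since $d_1>\ell\ge1$, we have $\kappa'_{i,q}=0$ for $q<i\ell$. For $i>p$, Proposition 4 gives $\delta_i=a_i$ and $\theta_i=0$. By (8), $\delta_i=a_{\max(i,n+1-i)}$ for all $i$.

For $i\le p$, the target of $\theta_i$ has dimension $\kappa'_{n-i,\ell+1}$, where $n-i\ge p\ge2$. This is zero unless $\ell=1$, $n=4$, $i=2$ and $d_1=d_2=2$. In that case $d_3=d_5-d_4+3\ge3$, so the dimension is $1$. It remains to show that $\pi_2\ne0$, that is, that the Koszul relation between $f_1$ and $f_2$ is a minimal syzygy of $G$.

Here $Q=1-6t^2+8t^3-3t^4$ and $\delta_2=\delta_3=3$. By (7) and (3), $G$ is generated by six quadrics with five linear syzygies. Suppose that the Koszul relation of two general quadrics of $G$ were generated by these five. Then the same would hold for every pair of quadrics in $G$.

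The six quadrics have no common zero on $\mathbb P^3$, so their Koszul relations generate their syzygy sheaf. We would therefore obtain a surjection
$$\mathcal O(-3)^5\to\ker\big(\mathcal O(-2)^6\to\mathcal O\big)$$
between vector bundles of rank $5$, hence an isomorphism. Their degrees are $-15$ and $-12$, a contradiction. So $\operatorname{rk}\theta_2=1$, which proves (ii).

**(iii)** If $\ell=0$, then $A\cong k[x]/(x^2)$, so $G$ is a complete intersection of $n-1$ linear forms and a quadric. Hence $b_{i,0}(A)=\binom{n-1}i$. Since $Q=(1-t)^{n-1}$, all $\delta_i$ vanish. As $d_1\ge2$, the source of $\pi_j$ is zero for $j\ne1$. Now (11) gives (iii). ∎

## 7. Equal degrees and comparison with [MM]

**Corollary** ([MM, Theorem 5.4]). *Let all $d_j$ equal $d\ge2$. For $1\le i\le n$, the $i$-th module in the minimal free resolution of $R/I$ is*
$$R(-id)^{k_i}\oplus R(-i-c+1)^{v_i}\oplus R(-i-c)^{w_i},$$
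*where $k_i=\binom{n+1}i$ for $i\le n/2$, $k_i=\binom ni$ for $i=(n+1)/2$, and $k_i=0$ otherwise. If $n$ and $d$ are even, then $v_i=a_{i-1}+a_{n+1-i}$ and $w_i=0$. In all other cases,*
$$0\le v_i\le a_{i-1},\qquad0\le w_i\le a_{n+1-i},\qquad v_2=w_n=a_1 .$$

*Proof.* The number $s=(n-1)d-n$ is even exactly when $n$ and $d$ are even. We have $c=\lceil(n+1)(d-1)/2\rceil$, so $i(d-1)<c$ exactly when $i\le n/2$. For odd $s$, we have $i(d-1)=c$ exactly when $i=(n+1)/2$.

Apply (a), or apply (b) with $v_i=a_{i-1}-\varepsilon_{i-1}$ and $w_i=a_{n+1-i}-\varepsilon_i$. The number $w_i$ is nonnegative: it equals $a_i-\varepsilon_i$ if $i=(n+1)/2$, and $b_{i,c}$ otherwise. ∎

In two boundary cases, our formulas correct those printed in the September 2001 version of [MM], whose numbering we follow.

- The recursively defined numbers $\alpha_i(n,d)$ in their Theorem 5.4 equal $a_i+\kappa'_{i,\ell}$. They agree with $a_i$ unless $\ell=i(d-1)$, which forces $d\le3$. In that event the exact exponents must use $a_i$. For five quadrics in four variables, the printed ranks $1,5,19,16,9$ have nonzero alternating sum. The correct ranks are $1,5,15,16,5$.
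- Their Proposition 3.15 for $n=4$ needs $\ell\ge1$, since $G$ is not generated in a single degree when $\ell=0$. Part (c)(iii) supplies that case.

As an example, take the degrees $(4,4,4,8)$. Then $\ell=0$, $c=8$, $(a_1,a_2)=(2,1)$ and $\varepsilon_2=0$. So $b_{2,8}=b_{3,7}=1$. These are the two copies of $R(-10)$ with which [MM] disproved Iarrobino's Thin Resolution Conjecture.
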